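\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\I}[1]{\mathcal{I}_{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\avg}{\int_0^{2\pi}\!\frac{\dd\tau}{2\pi}\,}
\newcommand{\teop}{\hfill$\square$}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Finite noise and the Levitov-Lesovik determinant}
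\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the charge transported by infinitely many non-interacting
fermions has a counting statistics if and only if its noise is finite. The
initial state may be any gauge-invariant quasi-free state that commutes with
the charge of the lead, exactly or up to Hilbert-Schmidt terms. The centered
generating function is a Fredholm determinant. The regularized
Levitov-Lesovik formula of Avron, Bachmann, Graf and Klich, read as a limit
of finite determinants, holds whenever the operators on its many-body side
exist, and it extends to infinite leads at positive temperature. Under finite
noise alone an integer offset of the distribution remains free, and we show
that this cannot be avoided.
\end{abstract}

\section{Introduction}

A reservoir is usually modeled as an infinite system. Its energy and its
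charge are then infinite, and at positive temperature so are their
fluctuations. None of this should matter to an experiment which only records
what passes through a contact. One expects the statistics of such an
experiment to make sense as soon as the transferred quantity itself has
finite fluctuations.

For independent electrons that statistics is given by the determinant of
Levitov and Lesovik \cite{LL}. Avron, Bachmann, Graf and Klich \cite{ABGK}
derived a regularized form of it in a setting which allows for an infinitely
deep Fermi sea. Their theorem has four restrictions. The evolution may change
the state by trace class terms only. The state must be either pure or
strictly mixed. It must commute with the charge of the lead. And if it is
mixed, the lead must be effectively finite. Bachmann and Graf \cite{BG} drew
attention to the second and the fourth, and suggested that a better
formulation might cover infinite leads.

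We remove all four restrictions. What takes their place are Hilbert-Schmidt
conditions, which we also show to be necessary. The central one is finiteness
of the noise. It determines the distribution of the transported charge up to
a translation. The translation is determined as well if either the charge of
the lead or the evolution is local, in a sense given below. The second
alternative is the one met by infinite thermal leads.

Section~\ref{formula} recalls the determinant and the earlier work on it.
The theorems are stated in Section~\ref{results} and proved in
Section~\ref{proofs}. Section~\ref{examples} applies them to the two models
of \cite{ABGK}, now at all temperatures, and gives counterexamples to some
stronger statements.

\section{The Levitov-Lesovik formula and its noise}\label{formula}

Let the one-particle space $\hilb$ be finite dimensional for the moment. The
data are a density matrix $0\le N\le1$, the projection $Q$ onto the lead, and
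the unitary evolution $U$. We write $Z'=1-Z$, $Z_U=U^*ZU$, and
\begin{gather*}
s=\sqrt N\,,\qquad c=\sqrt{N'}\,,\qquad
W_\lambda=\ep{\iu\lambda Q_U}\ep{-\iu\lambda Q}\,,\\
C=Q_U-Q\,,\qquad C_\tau=\ep{\iu\tau Q}C\ep{-\iu\tau Q}\,.
\end{gather*}
The charge of the lead is measured before and after the evolution. The first
measurement averages the state over the gauge transformations
$\ep{\iu\tau Q}$. The difference of the two outcomes therefore has the
generating function \cite{LL,Kl,SR}
\begin{equation}\label{finite}
\chi(\lambda)=\sum_{k\in\mathbb Z}p_k\ep{\iu\lambda k}
=\avg\det\bigl(N'+\ep{\iu\tau Q}W_\lambda\ep{-\iu\tau Q}N\bigr)\,.
\end{equation}
If $[Q,N]=0$, this is $\det D(\lambda)$, where $D(\lambda)=N'+W_\lambda N$.

The first two moments are those of $\dd\Gamma(C)$ in the averaged state. By
Wick's rule the variance is $\sigma^2+2|\kappa|^2$, with
\begin{equation}\label{noise}
\sigma^2=\avg\|cC_\tau s\|_2^2\,,\qquad\kappa=\tr(NQCQ')\,.
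\end{equation}
We call $\sigma^2$ the \emph{noise}. It is defined in any dimension, with
values in $[0,\infty]$. For $[Q,N]=0$ we have $\kappa=0$, and $\sigma^2$ is
the familiar $\tr(NCN'C)$.

Two modifications of $D(\lambda)$ will be used. The first is the
regularization of \cite{ABGK},
\begin{equation}\label{Dtilde}
\tD(\lambda)=\ep{-\iu\lambda N_UQ_U}D(\lambda)\ep{\iu\lambda NQ}\,.
\end{equation}
In finite dimension it has the same determinant as $D(\lambda)$. The second
divides out the factor $\ep{\iu\lambda\tr NC}$:
\begin{gather}
\Delta(\lambda)=\det\bigl(\ep{-\iu\lambda X}(N'+sW_\lambda s)
\ep{\iu\lambda X_0}\bigr)\,,\label{Delta}\\
X=sQ_Us+cQc\,,\qquad X_0=sQs+cQc\,.\nonumber
\end{gather}

In infinite dimension, Theorem~1 of \cite{ABGK} states that
$\det\tD(\lambda)$ is a Fredholm determinant and equals the generating
function, provided that
\begin{equation}\label{old}
[Q,N]=0\,,\qquad[U,s],\ [U,c],\ Qsc\ \text{ are trace class},\qquad
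N=N^2\ \text{ or }\ 0<N<1\,.
\end{equation}

Several other works are relevant. If the coupling between the leads is trace
class, no regularization is needed, and the thermodynamic limit is known also
for infinite thermal leads \cite{JOPP,BP}. That does not include the deep
Fermi sea, where $C$ is typically not compact. For $[Q,N]=0$, the operator
$X$ and the factorization of $\chi$ into Bernoulli factors are due to Abanov
and Ivanov \cite{AI}, who take the convergence of the determinant as given.
The term $\kappa$ is the effect of initial coherence discussed by Shelankov
and Rammer \cite{SR}. We describe two measurements by a cocycle, as is done
for entropy production in \cite{JOPP,BBJPP}.

On the mathematical side, Lundberg \cite{Lu} showed that one-particle
operators of finite variance have second quantizations which are observables,
and Carey \cite{Ca} studied inner Bogoliubov automorphisms of quasi-free
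factors. Part (i) of Theorem~\ref{main} below is a short argument along these
lines. Determinant formulas for implementers in pure states, and their
Schwinger terms, are classical, see \cite{CR}. For pure states, the limit of
finite determinants used below is the kind of extended determinant found in
the appendix of \cite{BOO}. Our cutoffs are quasicentral approximate units in
the sense of Voiculescu \cite{Vo}.

\section{Results}\label{results}

{From} now on $\hilb$ is separable, and $N$, $Q$, $U$ are as above. We do not
assume $[Q,N]=0$. Let $\I1$ and $\I2$ be the trace and Hilbert-Schmidt
classes. Two classes of bounded operators on $\hilb$ will be needed:
\[
\cR=\{Z\mid[Z,s],[Z,c]\in\I2\}\,,\qquad\cJ=\{Z\mid sZc,\ cZs\in\I2\}\,.
\]
The first is an algebra and the second an ideal in it
(Lemma~\ref{algebra}). They coincide if $N=N^2$. Any operator commuting with
$N$ is in $\cR$, and it is in $\cJ$ if and only if $Zsc\in\I2$.

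We realize the state through its purification. Let
\[
T=\begin{pmatrix}s\\c\end{pmatrix},\qquad
T_\perp=\begin{pmatrix}c\\-s\end{pmatrix},\qquad
P=TT^*=1-T_\perp T_\perp^*\,.
\]
The projection $P$ on $\hilb\oplus\hilb$ defines a pure quasi-free state on
the CAR algebra $\cA(\hilb\oplus\hilb)$, with
$\omega(a^*(f)a(g))=(g,Pf)$. We work in its irreducible cyclic
representation, with vector $\Omega$, and omit the symbol for the
representation. The observables form the von Neumann algebra
$\cM=\cA(\hilb\oplus0)''$. It is a factor, canonically isomorphic to the one
generated by the cyclic representation $\pi_N$ of the state $\omega_N$ defined
by $N$ (Section~\ref{prelim}).

A unitary $w\in\cM$ \emph{implements} a unitary $W$ on $\hilb$ if
$wa(f\oplus0)w^*=a(Wf\oplus0)$ for all $f$. Implementers of unitaries on
$\hilb\oplus\hilb$ are defined in the same way, without the requirement of
lying in $\cM$. For $W-1$ of finite rank, $\Gamma(W)\in\cM$ is the usual
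second quantization.

Let $Q\in\cR$. Then $\ep{\iu\lambda(Q\oplus Q)}$ is implemented, and
conjugation by the implementer is an automorphism $\gamma_\lambda$ of $\cM$.
In a finite system the operators $w_\lambda=\Gamma(W_\lambda)$ satisfy
\begin{equation}\label{cocycle}
w_\lambda\ \text{implements}\ W_\lambda\,,\qquad
w_{\lambda+\mu}=w_\lambda\gamma_\lambda(w_\mu)\,.
\end{equation}
In general we call a strongly continuous family of unitaries
$w_\lambda\in\cM$ obeying (\ref{cocycle}) a \emph{counting cocycle}. It is
\emph{integral} if $w_{2\pi}=1$.

A \emph{cutoff} is a sequence of finite rank orthogonal projections
$F_n\to1$ (strongly) whose commutators with $s$, $c$ and $Q$ tend to $0$ in
$\I2$. Cutoffs exist whenever $Q\in\cR$ (Lemma~\ref{cutoff}). We put
\[
\Det Z=\lim_{n\to\infty}\det(F_nZF_n)\,,
\]
with the determinant taken on the range of $F_n$, if the limit exists and is
the same for all cutoffs. For $Z-1\in\I1$ this is the Fredholm determinant.

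Our main result is the following. Part (iv) is the direct extension of the
theorem of \cite{ABGK}.

\begin{thm}\label{main}
Let $0\le N\le1$, the projection $Q$ and the unitary $U$ be arbitrary.
\begin{enumerate}
\item All $W_\lambda$, $(\lambda\in\mathbb R)$, are implemented by unitaries
in $\cM$ if and only if $\sigma<\infty$. For $Q\in\cR$ this is equivalent to
$Q_U-Q\in\cJ$.

\item Let $Q\in\cR$ and $\sigma<\infty$. The strong limit
\begin{equation}\label{w0}
w^0_\lambda=\lim_{n\to\infty}\ep{-\iu\lambda\tr(NF_nCF_n)}\,
\Gamma\bigl(\ep{\iu\lambda F_nQ_UF_n}\ep{-\iu\lambda F_nQF_n}\bigr)
\end{equation}
exists and does not depend on the cutoff. The counting cocycles are precisely
the families $\ep{\iu\lambda m}w^0_\lambda$, $(m\in\mathbb R)$. The integral
ones are those with $m$ in a certain coset of $\mathbb Z$. The determinant
(\ref{Delta}) is a Fredholm determinant, and
\[
\omega(w^0_\lambda)=\Delta(\lambda)\,.
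\]

\item Let $Q,U\in\cR$ and $\sigma<\infty$. Then $\tD(\lambda)-1\in\I2$. For
any cutoff, and with $m_n=\tr F_n(N-N_U)Q_U$,
\[
\lim_{n\to\infty}\ep{-\iu\lambda m_n}\det(F_n\tD(\lambda)F_n)
=\Delta(\lambda)\,,
\]
locally uniformly in $\lambda\in\mathbb C$.

\item Let $Q,U\in\cR$ and assume one of the following, with the choice of
operators on $\hilb\oplus\hilb$ as indicated:
\begin{align*}
&\text{\rm(a)}\quad Q\in\cJ\,,&&\bQ=Q\oplus0\,,&&\bU=U\oplus U\,;\\
&\text{\rm(b)}\quad U-1\in\cJ\,,&&\bQ=Q\oplus Q\,,&&\bU=U\oplus1\,.
\end{align*}
Then $\sigma<\infty$, and $m=\lim m_n$ exists and is independent of the
cutoff. There are implementers $\widehat\bU$ of $\bU$ and
$\ep{\iu\lambda\widehat\bQ}$ of $\ep{\iu\lambda\bQ}$, the latter lying in
$\cM$ in case {\rm(a)}. Their commutator is an integral counting cocycle, and
\begin{equation}\label{mainformula}
(\Omega,\widehat\bU^*\ep{\iu\lambda\widehat\bQ}\widehat\bU
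\ep{-\iu\lambda\widehat\bQ}\Omega)
=\Det\tD(\lambda)=\ep{\iu\lambda m}\Delta(\lambda)\,.
\end{equation}
\end{enumerate}
\end{thm}

\noindent{\bf Remarks.}
1) The hypotheses (\ref{old}) imply those of case (a), and
(\ref{mainformula}) is then the formula of \cite{ABGK}. For a pure state
with $[Q,N]=0$, all that is left to assume is $[N,U]\in\I2$.

2) Case (a) cannot be enlarged within the framework of \cite{ABGK}, which
requires the evolution to act on $\cM$ and the charge to be an observable. By
the Powers-St{\o}rmer criterion (Proposition~\ref{known}), the first
requirement is equivalent to $U\in\cR$. The second is equivalent to
$Q\in\cJ$, as the proof of (i) shows.

3) Case (b) puts no restriction on the size of the lead, and its charge need
not be an observable. It is meant for the interaction picture. Indeed, if
$U_0$ commutes with $N$ and $Q$, then replacing $U$ by $U_0^*U$ changes
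neither $W_\lambda$ nor $\tD(\lambda)$. For $[Q,N]=0$ the mean is given
without any cutoff by
\begin{equation}\label{mean}
m=\|Qc(U-1)s\|_2^2-\|Qs(U-1)c\|_2^2\,.
\end{equation}

4) Conditions (a) and (b) are sufficient for (\ref{mainformula}). We do not
claim that they exhaust the cases in which $\Det\tD$ describes integer
charges. But they cannot be replaced by finite noise, not even by the trace
class condition $Csc\in\I1$ considered in \cite[Remark~5]{ABGK} and
\cite{BG}. See Example~3.

5) The doubled space is more than a convenience. For general $0\le N\le1$ the
evolution may have no implementer in $\pi_N$, even if $N-N_U$ has rank one.
This too is shown in Example~3.

\medskip
In accordance with (\ref{finite}), the generating function of a counting
cocycle is
\[
\chi(\lambda)=\avg\omega(\gamma_\tau(w_\lambda))\,.
\]
It equals $\omega(w_\lambda)$ if $[Q,N]=0$.

\begin{cor}\label{cor}
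Let $Q\in\cR$ and $\sigma<\infty$, and let
$w_\lambda=\ep{\iu\lambda m}w_\lambda^0$ be integral. Then $\chi$ is the
generating function of a probability distribution on $\mathbb Z$. If
$[Q,N]=0$, then
\[
\chi(\lambda)=\ep{\iu\lambda m}\prod_j\ep{-\iu\lambda x_j}
(1-x_j+x_j\ep{\iu\lambda})\,,\qquad\sum_jx_j(1-x_j)=\sigma^2\,,
\]
where the $x_j$ are the eigenvalues of $X$ in $(0,1)$.

For the cocycle of part {\rm(iv)}, whether or not $[Q,N]=0$, the function
$\chi(\lambda)$ is the average over $\tau$ of $\Det\tD(\lambda)$, formed with
$\ep{\iu\tau Q}U\ep{-\iu\tau Q}$ in place of $U$. It satisfies
$\chi_{N'}(\lambda)=\chi_N(-\lambda)$.
\end{cor}

The role of the noise does not depend on our algebraic formulation. Consider
finite systems $(N_n,Q_n,U_n)$, each living on a finite dimensional subspace
of $\hilb$. Let $p_k^{(n)}$, $\sigma_n$, $\kappa_n$ be given by
(\ref{finite}, \ref{noise}). We say that these systems \emph{approximate}
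$(N,Q,U)$ if $N_n$, $Q_n$ and $U_n^*Q_nU_n$, extended by zero, converge
strongly to $N$, $Q$ and $Q_U$.

\begin{thm}\label{limit}
Let $N$, $Q$, $U$ be arbitrary.
\begin{enumerate}
\item If the variances of an approximating sequence diverge, then
$\sup_kp_k^{(n)}\to0$. This is the case for every approximating sequence if
$\sigma=\infty$.
\item If $\sigma_n\to\sigma<\infty$ and $\kappa_n\to\kappa$, the centered
distributions converge weakly. The generating function of the limit is given
by (\ref{general}) below. It equals $\Delta$ if $[Q,N]=0$ and $\kappa=0$.
\item If $[Q,N]=0$ and $\sigma<\infty$, there is an approximating sequence
with $[Q_n,N_n]=0$, hence $\kappa_n=0$, and with $\sigma_n\to\sigma$.
\end{enumerate}
\end{thm}

Thus, for $[Q,N]=0$, a thermodynamic limit of the centered statistics exists
if and only if the noise is finite. For $Q\notin\cR$ the outcome can depend
on the approximation (Example~4).

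\section{Proofs}\label{proofs}

We first deduce the corollary from Theorem~\ref{main}. After some
preliminaries we prove the four parts of that theorem in order. The main work
is in part (iii), where traces of commutators which are not trace class have
to be controlled. The proof of Theorem~\ref{limit} comes last. Throughout we
write $B=Q_U$ and $z=\ep{\iu\lambda}$, and a dot denotes $\dd/\dd\lambda$. We
often use
\begin{equation}\label{blocks}
T_\perp^*(Z\oplus Z_1)T=cZs-sZ_1c\,,\qquad
T^*(Z\oplus Z_1)T_\perp=sZc-cZ_1s\,.
\end{equation}

\subsection{Proof of Corollary \ref{cor}}

Let $\ep{\iu\lambda G}$ implement $\ep{\iu\lambda(Q\oplus Q)}$. By
irreducibility $\ep{2\pi\iu G}$ is a scalar, so we may take $G$ with integer
spectrum. By (\ref{cocycle}), $w_\lambda\ep{\iu\lambda G}$ is a unitary
group. Its generator has integer spectrum too, since $w_{2\pi}=1$. Let
$\Pi_k$ and $\widetilde\Pi_l$ be the spectral projections of the two
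generators. Then
\[
\chi(\lambda)=\sum_{k,l}\|\widetilde\Pi_l\Pi_k\Omega\|^2
\ep{\iu\lambda(l-k)}\,,
\]
which is the first claim.

If $[Q,N]=0$, then $X_0=Q$ and $(N'+sW_\lambda s)\ep{\iu\lambda Q}=1+(z-1)X$.
The operator $X=T^*(B\oplus Q)T$ is the compression of a projection. Hence
$0\le X\le1$, and $X-X^2=(cCs)^*(cCs)$ by (\ref{blocks}). This has trace
$\sigma^2$, and the product formula follows.

In the situation of (iv), put
$U_\tau=\ep{\iu\tau Q}U\ep{-\iu\tau Q}$. It satisfies the same hypothesis as
$U$. Conjugation by $\ep{\iu\tau G}$ turns the implementers for $(U,Q)$ into
implementers for $(U_\tau,Q)$. So $\gamma_\tau(w_\lambda)$ is the commutator
associated with $U_\tau$, and (\ref{mainformula}) applies to it.

Finally, exchanging $N$ and $N'$ preserves $\cR$, $\cJ$ and the cutoffs, and
reverses the sign of $m_n$. For a unitary $W$ with $W-1$ of finite rank,
$\det(N+WN')=\det W\cdot\overline{\det(N'+WN)}$. By (\ref{w0}) and
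Proposition~\ref{known}(i), $\Delta$ is therefore replaced by its complex
conjugate for real $\lambda$. Applying this to each $U_\tau$ gives
$\chi_{N'}(\lambda)=\overline{\chi_N(\lambda)}=\chi_N(-\lambda)$.\teop

\subsection{Preliminaries}\label{prelim}

We use the following known facts. For (i) see \cite{AW} or
\cite[Sect.~4.3]{ABGK}, for (ii) \cite{SS}, for (iii) \cite{Lu} and
\cite[Thm.~6.10]{Ar}, and for (iv) \cite{PS}.

\begin{prop}\label{known}
\begin{enumerate}
\item On finite rank perturbations of $1$, the map $\Gamma$ is
multiplicative, $\Gamma(\ep{\iu Z})=\ep{\iu\,\dd\Gamma(Z)}$, and
$\omega(\Gamma(W))=\det(N'+WN)$.
\item A unitary $\bU$ on $\hilb\oplus\hilb$ is implemented if and only if
$[\bU,P]\in\I2$.
\item If $\bZ$ is bounded and selfadjoint with $[\bZ,P]\in\I2$, then
$\ep{\iu\lambda\bZ}$ is implemented by a group $\ep{\iu\lambda\widehat\bZ}$,
normalized by $(\Omega,\widehat\bZ\Omega)=0$. For $\bZ$ of finite rank,
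$\widehat\bZ=\dd\Gamma(\bZ)-\tr P\bZ$. Write $\bZ_n\Rightarrow\bZ$ if
$\bZ_n\to\bZ$ strongly and $[\bZ_n,P]\to[\bZ,P]$ in $\I2$. In that case
$\ep{\iu\lambda\widehat\bZ_n}\to\ep{\iu\lambda\widehat\bZ}$ strongly.
\item Each $\omega_N$ is a factor state. Two such states are quasi-equivalent
if and only if $\sqrt{N_1}-\sqrt{N_2}$ and $\sqrt{N_1'}-\sqrt{N_2'}$ are in
$\I2$.
\end{enumerate}
\end{prop}

{From} \cite{Si} we take the basic properties of $\det$ and of
$\det_2(1+K)=\det((1+K)\ep{-K})$, in particular their continuity on $\I1$,
resp.\ $\I2$. We also use that convergence in $\I p$ is preserved under
multiplication by a sequence which converges strongly together with its
adjoints.

Let $\Lambda$ be the parity operator. The operators $\Lambda a(0\oplus g)$
commute with $\cM$, so that $\cM'\cM\Omega$ is total. Restriction to the
closure of $\cM\Omega$ is thus injective on $\cM$. This is the isomorphism
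with $\pi_N(\cA(\hilb))''$ announced above.

\begin{lma}\label{algebra}
For bounded $Z$,
\begin{align*}
Z\in\cR&\iff[Z\oplus Z,P]\in\I2\iff sZc-cZs\in\I2\,,\\
Z\in\cJ&\iff[Z\oplus0,P]\in\I2\iff[Z,N],\ scZ,\ Zsc\in\I2\,.
\end{align*}
Consequently $\cR$ is a Banach $*$-algebra closed under inverses, and $\cJ$
is a Banach $*$-ideal in $\cR$ containing $\I2$. The norms are $\|Z\|$ plus
the $\I2$-norm of the respective commutator with $P$.
\end{lma}

\paragraph{Proof.} All equivalences but the first follow by writing the
commutator in blocks, either with respect to $P$, see (\ref{blocks}), or with
respect to $\hilb\oplus\hilb$. In particular $[Z\oplus Z,P]\in\I2$ means
$[Z,N],[Z,sc]\in\I2$, which holds for $Z\in\cR$. Conversely, write
$s=\sin\theta$, $c=\cos\theta$ with $0\le\theta\le\pi/2$. The unitary
$\ep{2\iu\theta}=N'-N+2\iu sc$ has its spectrum in a half circle. So
$\theta$, $s$, $c$ are functions of it which are holomorphic near the
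spectrum. By Cauchy's formula $Z$ commutes with all three modulo $\I2$. The
last statement follows from the Leibniz rule.\teop

\begin{lma}\label{cutoff}
Cutoffs exist if $Q\in\cR$. If $[\bZ,P]\in\I2$, $\bZ=\bZ^*$, and $(F_n)$ is a
cutoff, then $\bZ_n:=(F_n\oplus F_n)\bZ(F_n\oplus F_n)\Rightarrow\bZ$.
\end{lma}

\paragraph{Proof.} We just saw that $[Q,\theta]\in\I2$. Apply the Weyl-von
Neumann theorem to $Q\theta Q$ and $Q'\theta Q'$. It yields an orthonormal
basis of eigenvectors of $Q$ in which $\theta$ is diagonal up to some
$K\in\I2$. Let $F_n$ project onto the first $n$ of them. Then
\[
\|[F_n,\ep{\pm\iu\theta}]\|_2\le\|[F_n,\theta]\|_2=\|[F_n,K]\|_2\to0\,.
\]
The second claim follows from $\|[F_n\oplus F_n,P]\|_2\to0$.\teop

\subsection{Part (i)}

Only the fact that $Q$ and $B$ are projections will be used. Put $C^+=QCQ'$,
$C^-=Q'CQ$ and $C^0=QCQ+Q'CQ'$. Then
\begin{gather}
C_\tau=C^0+\ep{\iu\tau}C^++\ep{-\iu\tau}C^-\,,\qquad
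\sigma^2=\sum_{\#=0,\pm}\|cC^\#s\|_2^2\,,\label{fourier}\\
C^2=Q'CQ'-QCQ\,,\qquad
W_\lambda-1=(z-1)CQ'+(1-z^{-1})CQ\,.\label{square}
\end{gather}
We claim that $\sigma<\infty$ if and only if $CQ,CQ'\in\cJ$. If
$\sigma<\infty$, then $C^0$ and $C^\pm$ are in $\cJ$. So are $C$ and $C^2$,
and hence all four blocks of $C$. Conversely, if $CQ,CQ'\in\cJ$, then
$Q'CQ'=(CQ')^*CQ'$ and $QCQ=-(CQ)^*CQ$ are in $\cJ$, and the other two blocks
follow by subtraction. For $Q\in\cR$ the condition reduces to $C\in\cJ$,
because $\cJ$ is an ideal.

Suppose $w\in\cM$ implements $W_\lambda$. Then so does $\Lambda w\Lambda$.
Since $\cM$ is a factor, $\Lambda w\Lambda=\epsilon w$ with $\epsilon=\pm1$.
As $w$ commutes with $\Lambda a(0\oplus g)$, it implements
$W_\lambda\oplus\epsilon$. Thus $W_\lambda-\epsilon\in\cJ$ by
Proposition~\ref{known}(ii). If this happens for all $\lambda$, one sign
occurs for three distinct values of $z$. All coefficients of the Laurent
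polynomial $W_\lambda-\epsilon$ are then in $\cJ$. By (\ref{square}), $CQ$
and $CQ'$ are among them, up to sign.

Suppose conversely that $CQ,CQ'\in\cJ$. Then $W_\lambda$ is a norm continuous
path in $1+\cJ$. Each $W_\lambda$ is thus a finite product of unitaries $1+J$
with $J\in\cJ$ and $\|J\|<1$. The series for the logarithm converges in
$\cJ$, so $1+J=\ep{\iu K}$ with $K=K^*\in\cJ$. Take a cutoff for the
projection $0$. By Lemma~\ref{cutoff} and Proposition~\ref{known}(iii), the
implementer $\exp(\iu\widehat{K\oplus0})$ is a strong limit of elements of
$\cM$, and so belongs to $\cM$.\teop

\medskip
Applied to the pair of projections $(0,Q)$, this proves the claim about $Q$
in Remark~2.

\subsection{Part (ii)}

Let $\bQ=Q\oplus Q^\circ$ and $\bB=B\oplus Q^\circ$, where $Q^\circ=Q$. If
$Q\in\cJ$, we also allow $Q^\circ=0$. Both operators commute with $P$ modulo
$\I2$. Let $\bQ_n$, $\bB_n$ be their compressions as in Lemma~\ref{cutoff}.
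In $\ep{\iu\lambda\widehat\bB_n}\ep{-\iu\lambda\widehat\bQ_n}$ the
contributions of the second summand cancel, and what remains is the
expression under the limit in (\ref{w0}). Hence the limit exists, and
\begin{equation}\label{groups}
w^0_\lambda=\ep{\iu\lambda\widehat\bB}\ep{-\iu\lambda\widehat\bQ}\in\cM
\end{equation}
for either choice of $Q^\circ$. This is a counting cocycle. As $\cM$ is a
factor, any other one differs from it by a scalar function of $\lambda$,
which by (\ref{cocycle}) is a continuous character. Since $W_{2\pi}=1$, the
operator $w^0_{2\pi}$ is a scalar. This proves the classification.

Now put
\[
J=W_\lambda-1=\iu\int_0^\lambda\ep{\iu tB}C\ep{-\iu tQ}\,\dd t\,,\qquad
Y=1+sJs\,,\qquad E=\ep{-\iu\lambda X}Y\ep{\iu\lambda X_0}\,,
\]
so that $\Delta=\det E$. The function $J$ is entire with values in $\cJ$.
Using $\dot Y=\iu s(BW_\lambda-W_\lambda Q)s$ and $X-X_0=sCs$, we find
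$\dot E=\iu\ep{-\iu\lambda X}R_0\ep{\iu\lambda X_0}$ with
\begin{align}
R_0&=(sB-Xs)Js+sJ(sX_0-Qs)\nonumber\\
&=(sBc-cQs)(cJs)-(sJc)(cQs-sQc)\,.\label{R0}
\end{align}
Each of the four factors is in $\I2$. Hence $E-1$ is entire with values in
$\I1$.

The computation did not use that $B$ and $Q$ are projections. It applies also
to $F_nBF_n$ and $F_nQF_n$, and gives operators $E_n$. By
Proposition~\ref{known}(i), $\det E_n$ is the expectation of the expression
under the limit in (\ref{w0}). Take $Q^\circ=Q$. The four factors in
(\ref{R0}) are then off-diagonal blocks of $\bB$, $\bQ$ and
$\ep{\iu\lambda\bB}\ep{-\iu\lambda\bQ}$. By Lemma~\ref{cutoff} and Duhamel's
formula their approximants converge in $\I2$, boundedly for $\lambda$ in
compact sets. Integration over $\lambda$ gives $E_n-E\to0$ in $\I1$, whence
$\omega(w^0_\lambda)=\det E$.\teop

\subsection{Part (iii)}

Fix a cutoff and write $K\simeq K_1$ if $\tr F_n(K-K_1)\to0$. Let $\cC$ be
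the algebra of bounded operators $Z$ with $\|[F_n,Z]\|_2\to0$. It contains
$s$, $c$, $Q$, all of $\I2$, and the exponentials of its elements. For
$Z\in\cC+\cJ$, for instance $Z=B$, the operators $sZc$, $cZs$ and $scZ$ are
in $\cC$. Finally let
\[
\cL=\I1+s\,\I2\,c+c\,\I2\,s\,.
\]
The next lemma replaces the cyclicity of the trace.

\begin{lma}\label{cyclic}
The space $\cL$ is an ideal in $\cR$. It contains $[N,Z]$ for $Z\in\cR$, as
well as $N'JN$ and $JNN'$ for $J\in\cJ$. Moreover, $ZK\simeq KZ$ in each of
the following cases:
\[
(\alpha)\ \ Z\in\cC,\ K\in\I2;\qquad
(\beta)\ \ Z=N,\ K\in\cJ;\qquad
(\gamma)\ \ Z\in\cC+\cJ,\ K\in\cL\,.
\]
\end{lma}

\paragraph{Proof.} The ideal property follows from
$ZsKc=s(ZK)c+[Z,s]Kc$ and similar identities. The memberships follow from
$N'JN=c(cJs)s$ and
\begin{align}
[N,Z]&=sKc+cKs\,,&K&=sZc-cZs\,,\label{angle}\\
JNN'&=s(sKs)c+c(cKc)s\,,&K&=Jsc\,.\nonumber
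\end{align}
In general $\tr F_n[Z,K]=\tr([F_n,Z]K)$, which proves $(\alpha)$. By
(\ref{angle}), $[F_n,N]=sK_nc+cK_ns$ with $K_n=cF_ns-sF_nc\to0$ in $\I2$.
Hence $\tr([F_n,N]K)=\tr K_n(cKs+sKc)\to0$ for $K\in\cJ$, which is $(\beta)$.
Case $(\gamma)$ is clear for $K\in\I1$. For $K\in\I2$ we have
\[
[Z,sKc]=[ZsK,c]+[cZs,K]+[KcZ,s]\,,
\]
and $(\alpha)$ applies to each term. The same holds with $s$ and $c$
exchanged.\teop

\medskip
We have $D=1+JN$. Differentiation of (\ref{Dtilde}) gives
\begin{gather}
\frac{\dd}{\dd\lambda}\tD=\iu\,\ep{-\iu\lambda N_UB}(MD+R)
\ep{\iu\lambda NQ}\,,\label{Ddot}\\
M=(N-N_U)B\,,\qquad R=[C,N]+N'BJN+J(N^2Q-QN)\,.\nonumber
\end{gather}
Here $N-N_U=U^*[U,N]$ and $N^2Q-QN=[N,Q]-NN'Q$. By the lemma, $M$ and each of
the three terms of $R$ lie in $\cL$. In particular $\tD-1$ is entire with
values in $\I2$. The zeros of $\det_2\tD$ form a discrete set $\Sigma$. Off
$\Sigma$ the operators $\tD$ and $D=1+JN$ are invertible, and hence so is
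$Y=1+sJs$.

\paragraph{The logarithmic derivative.} We claim that for
$\lambda\notin\Sigma$
\begin{equation}\label{logder}
\tr\bigl(F_n\dot\tD\tD^{-1}\bigr)-\iu m_n\longrightarrow\dot\Delta/\Delta\,.
\end{equation}
Since $N_UB-NQ\in\cJ$, Duhamel's formula gives
$\ep{-\iu\lambda N_UB}\in\ep{-\iu\lambda NQ}+\cJ\subset\cC+\cJ$. By
(\ref{Ddot}) and $(\gamma)$,
\[
\dot\tD\tD^{-1}=\iu\,\ep{-\iu\lambda N_UB}(M+RD^{-1})\ep{\iu\lambda N_UB}
\simeq\iu(M+RD^{-1})\,.
\]
The first term accounts for $\iu m_n$. To treat the second, let
$L=D^{-1}J\in\cJ$. Then
\[
D^{-1}=1-LN\,,\qquad JND^{-1}=LN\,,\qquad JsY^{-1}=Ls\,,\qquad
Y^{-1}sJ=sL\,.
\]
The three terms of $RD^{-1}$ are transformed as follows:
\begin{align*}
[C,N](1-LN)&\simeq-LN[C,N]&&\text{by }(\beta),(\gamma),\\
N'BLN\simeq sc\,(scBL)\simeq(scB)(Lsc)&\simeq LNN'B
&&\text{by }(\beta),(\alpha),(\alpha),\\
J(N^2Q-QN)D^{-1}&\simeq L(N^2Q-QN)&&\text{by }(\gamma).
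\end{align*}
Adding them and using $B=Q+C$, we get
\[
RD^{-1}\simeq L(NBN'-N'QN)\,.
\]
The operators $LNBc$, $LN'Qs$ and $Lsc$ are in $\I2$. So $(\alpha)$ allows us
to move a factor $s$ or $c$ from one end to the other:
\begin{gather*}
LNBN'\simeq(cLs)(sBc)\,,\qquad LN'QN\simeq(sLc)(cQs)\,,\\
(cLs)(cQs)\simeq LscQsc\simeq(sLc)(sQc)\,.
\end{gather*}
Therefore
\[
RD^{-1}\simeq(cLs)(sBc-cQs)-(sLc)(cQs-sQc)\,.
\]
The right hand side is trace class. By (\ref{R0}) its trace is
$\tr R_0Y^{-1}=-\iu\dot\Delta/\Delta$. This proves (\ref{logder}).

Every term dropped above has the form $\tr([F_n,Z]K)$, $\tr(K_nK)$ or
$\tr((1-F_n)K_1)$. The norms $\sup_n\|[F_n,Z]\|_2$, $\|K\|_2$ and $\|K_1\|_1$
which occur are locally bounded in $\lambda\notin\Sigma$. By Vitali's theorem
the convergence in (\ref{logder}) is locally uniform off $\Sigma$.

\paragraph{The determinants.} Put $K=\tD-1$ and
$g_n=\tr F_nK-\iu\lambda m_n$. Then
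\[
\ep{-\iu\lambda m_n}\det(F_n\tD F_n)=\det{}_2(1+F_nKF_n)\,\ep{g_n}\,,
\]
and the first factor on the right tends to $\det_2\tD$ locally uniformly. Off
$\Sigma$, the logarithmic derivative of $\det_2\tD$ is
$\tr\dot K(\tD^{-1}-1)$. Hence, by (\ref{logder}),
\[
\dot g_n\longrightarrow\dot\Delta/\Delta
-\frac{\dd}{\dd\lambda}\log\det{}_2\tD
\]
locally uniformly off $\Sigma$. The functions $\dot g_n$ are entire, so by
the maximum principle they converge locally uniformly on $\mathbb C$. Since
$g_n(0)=0$, the $g_n$ converge to an entire function $g$. Now
$\ep g\det_2\tD$ and $\Delta$ have the same logarithmic derivative off
$\Sigma$ and the same value at $0$. They are equal.\teop

\subsection{Part (iv)}

In case (a) both $Q$ and $B$ are in $\cJ$. In case (b), $C=U^*[Q,U-1]\in\cJ$.
So $\sigma<\infty$ in either case. By Lemma~\ref{algebra}, $\bU$ and $\bQ$
commute with $P$ modulo $\I2$, which gives the implementers. In case (a),
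$\ep{\iu\lambda\widehat\bQ}\in\cM$ as in the proof of (i). The operator
$\bU^*\bQ\bU$ is the $\bB$ of (\ref{groups}).

Let $K=P-\bU^*P\bU$. Since $\bB_n$ has finite rank,
\[
\widehat\bU\,\widehat\bB_n\widehat\bU^*=\widehat{\bU\bB_n\bU^*}-\mu_n\,,
\qquad\mu_n=\tr\bB_nK\,.
\]
The off-diagonal blocks of $K$ with respect to $P$ are in $\I2$. Its diagonal
blocks $P\bU^*P'\bU P$ and $-P'\bU^*P\bU P'$ are in $\I1$. Thus
$\bB_n\Rightarrow\bB$ implies
\begin{equation}\label{schwinger}
\mu_n\longrightarrow m:=\tr P\bB KP+\tr P'\bB KP'\,.
\end{equation}
We also have $\bU\bB_n\bU^*\Rightarrow\bQ$. Exponentiating and passing to the
limit, we obtain
\[
\widehat\bU^*\ep{\iu\lambda\widehat\bQ}\widehat\bU\ep{-\iu\lambda\widehat\bQ}
=\ep{\iu\lambda m}w^0_\lambda\,.
\]
This cocycle is integral, because $\ep{2\pi\iu\widehat\bQ}$ is a scalar.

It remains to show $m_n-\mu_n\to0$, after which (\ref{mainformula}) follows
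from (ii) and (iii). The second summand of $\hilb\oplus\hilb$ does not
contribute to $\mu_n$, since either $\bB_n$ or $\bU-1$ vanishes there. So
$\mu_n=\tr F_nBF_n(N-N_U)$, and
\[
m_n-\mu_n=\tr\,(1-F_n)BF_n(N-N_U)\,.
\]
Recall that $N-N_U\in\cL$. The contribution of its trace class part tends to
$0$. So does that of its other two parts, because
\[
c(1-F_n)BF_ns=(1-F_n)[cBs,F_n]+o(1)\longrightarrow0
\]
in $\I2$, and likewise with $s$ and $c$ exchanged.\teop

\medskip
In case (b) with $[Q,N]=0$, the projection $\bQ$ commutes with $P$. Then
(\ref{schwinger}) reads $m=\|\bQ P'\bU P\|_2^2-\|\bQ P\bU P'\|_2^2$, which is
(\ref{mean}) by (\ref{blocks}).

\subsection{Proof of Theorem \ref{limit}}

For any triple with $\sigma<\infty$ put
\begin{equation}\label{Jtau}
J_{\tau,\lambda}=\ep{\iu\tau Q}(W_\lambda-1)\ep{-\iu\tau Q}
=(z-1)\ep{\iu\tau Q}C\ep{-\iu(\tau+\lambda)Q}\,,
\end{equation}
and $Y_{\tau,\lambda}=1+sJ_{\tau,\lambda}s$. Let $V_{\tau,\lambda}$ be the
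unitary solution of $\dot V=-\iu sC_{\tau+\lambda}sV$ with $V_{\tau,0}=1$.
Since $\dot J_{\tau,\lambda}=\iu(1+J_{\tau,\lambda})C_{\tau+\lambda}$, we
have
\begin{equation}\label{YV}
Y_{\tau,\lambda}V_{\tau,\lambda}=1+\iu\int_0^\lambda
(sJ_{\tau,t}c)(cC_{\tau+t}s)V_{\tau,t}\,\dd t\in1+\I1\,.
\end{equation}
Call its determinant $\delta(\tau,\lambda)$. For a finite system,
$\det V_{\tau,\lambda}=\exp(-\iu\int_\tau^{\tau+\lambda}\tr NC_t\,\dd t)$.
By (\ref{finite}, \ref{fourier}) its mean is $\tr NC^0$, and its centered
generating function is
\begin{equation}\label{general}
\avg\exp\Bigl(4\iu\sin(\lambda/2)\,
\mathrm{Re}\bigl(\kappa\ep{\iu(\tau+\lambda/2)}\bigr)\Bigr)\,
\delta(\tau,\lambda)\,.
\end{equation}
Furthermore, $Y_{\tau,\lambda}$ is the compression by $T$ of the unitary
$(1+J_{\tau,\lambda})\oplus1$. By (\ref{blocks}),
$1-Y^*Y=(cJs)^*(cJs)$, and therefore
\begin{equation}\label{modulus}
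|\delta(\tau,\lambda)|\le
\exp\bigl(-\tfrac12\|cJ_{\tau,\lambda}s\|_2^2\bigr)\,.
\end{equation}
The first two factors under the integral in (\ref{YV}) are trigonometric
polynomials in $\tau$ and $t$. By (\ref{square}), their coefficients are
fixed linear combinations of the operators
\begin{equation}\label{coeff}
cC^0s\,,\qquad cC^\pm s\,,\qquad cC^2s=(cCs)(sCs)+(cCc)(cCs)
\end{equation}
and their adjoints. The $\I2$-norms of these are bounded by a constant times
$\sigma$.

\paragraph{Part (i).} The operators $c_nC_n^\#s_n$ converge strongly to
$cC^\#s$, so $\liminf\sigma_n\ge\sigma$. This gives the second statement. For
the first, note that $\sup_kp_k^{(n)}$ is at most the average of $|\chi_n|$
over a period. Passing to subsequences, we are left with two cases.

Suppose $\sigma_n\to\infty$. By (\ref{Jtau}),
$\|c_nJ_{n,\tau,\lambda}s_n\|_2^2=|z-1|^2r_n(\tau,\lambda)$. Here $r_n\ge0$
is a trigonometric polynomial of bounded degree, and the average of
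$r_n(\tau,0)$ is $\sigma_n^2$. Along a subsequence $r_n/\sup r_n$ converges
to a nonzero trigonometric polynomial. Thus $r_n\to\infty$ almost everywhere,
and the claim follows from (\ref{modulus}).

Suppose instead that $\sigma_n$ is bounded and $|\kappa_n|\to\infty$. By
(\ref{YV}, \ref{coeff}), the functions $\delta_n(\cdot,\lambda)$ are bounded
and Lipschitz, uniformly in $n$. By the Arzel\`a-Ascoli theorem and the
Riemann-Lebesgue lemma, (\ref{general}) tends to $0$ for
$\lambda\notin2\pi\mathbb Z$. The claim follows again.

\paragraph{Part (ii).} The triples $(c_nC_n^\#s_n)_{\#=0,\pm}$ converge
weakly in $\I2\oplus\I2\oplus\I2$, and their norms $\sigma_n$ converge to the
norm of the limit. So they converge in norm, and all operators in
(\ref{coeff}) converge in $\I2$. By the Dyson series, $V_n$ and $V_n^*$
converge strongly. Hence (\ref{YV}) converges in trace norm, and
(\ref{general}) converges to the same expression for the limiting data. That
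expression is continuous in $\lambda$, and L\'evy's theorem applies. If
$[Q,N]=0$, then $\delta$ does not depend on $\tau$, and
$V_{0,\lambda}=\ep{\iu\lambda Q}\ep{-\iu\lambda X}$. Thus $\delta=\Delta$.

\paragraph{Part (iii).} We may assume $\dim\hilb=\infty$. For $0\le Z\le1$
let $e(Z)$ be the spectral projection for $(1/2,1]$. Then
$\|e(Z)-Z\|_1\le2\|Z-Z^2\|_1$. In particular, for any projection $F$,
\begin{equation}\label{round}
\|e(FBF)-FBF\|_1\le2\|F'BF\|_2^2\,.
\end{equation}
Let $S=e(N)$. Since $C\in\cJ$, the operators $S'CS=S'BS$, $cSC$ and $CS's$
are in $\I2$. By (\ref{round}), the projection $B^\flat=e(SBS)+e(S'BS')$
differs from $B$ by an element of $\I2$. Both $B^\flat$ and $Q$ commute with
$S$.

On the ranges of $S$ and $S'$, bring the pair $(Q,B^\flat)$ to the normal
form of Halmos \cite{Ha}. Apart from a summand on which the two projections
commute, it reads
\[
Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
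B^\flat=\begin{pmatrix}\cos^2\phi&\cos\phi\sin\phi\\
\cos\phi\sin\phi&\sin^2\phi\end{pmatrix}
\]
with $\phi$ bounded and selfadjoint. The Weyl-von Neumann theorem, applied to
$\phi$, provides finite rank projections $F_n\to1$ which commute with $S$ and
$Q$ and satisfy $\|[F_n,B]\|_2\to0$. On the range of $F_n$ set
\[
N_n=F_nNF_n\,,\qquad Q_n=F_nQ\,,\qquad B_n=e(F_nBF_n)\,.
\]
These have the right strong limits, and $[Q_n,N_n]=0$. By (\ref{round}),
$\sigma_n=\|cF_nCF_ns\|_2+o(1)$. Up to terms that tend to $0$ in $\I2$,
\[
cF_nCF_ns=(cSC)F_ns+cF_n(S'CS)F_ns+cS'F_n(CS's)\,.
\]
This converges to $cCs$ in $\I2$, so $\sigma_n\to\sigma$.

If $Q_n$ and $B_n$ have different ranks, add finitely many modes from the
range of $1-F_n$. On them let $N_n=0$, let the projection of smaller rank be
$1$, and let the other one be $0$. This equalizes the ranks and affects
neither the strong limits nor $\sigma_n$. There is then a unitary $U_n$ with
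$U_n^*Q_nU_n=B_n$.\teop

\section{Examples}\label{examples}

The first two examples are those of \cite[Sect.~5]{ABGK}, where they are
treated at zero temperature. They involve two infinite chiral leads,
\[
\hilb=L^2(\mathbb R)\oplus L^2(\mathbb R)\,,\qquad Q=1\oplus0\,,\qquad
H_0=p\oplus(-p)\,.
\]
Let $E=\pm p$ be the energy. We take $N=f_1(E)\oplus f_2(E)$, where $f_j$ is
the Fermi function for an inverse temperature $0<\beta_j\le\infty$ and a
chemical potential $\mu_j$. If $\beta_1<\infty$, then $Qsc$ is not even
compact, and (\ref{old}) fails.

\subsection{Example 1}

Let $U$ be multiplication by a unitary $2\times2$ matrix $U(t)$, where
$t=\mp x$ is the variable conjugate to $E$. In \cite{ABGK}, $U-1$ is smooth
and compactly supported.

\begin{prop}\label{ex1}
Let $Z$ be multiplication by a bounded matrix function $Z(t)$ with entries in
$L^2(\mathbb R)$. Then $Z\in\cJ$ if and only if the entries are in
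$H^{1/2}(\mathbb R)$, and $\|sZc\|_2+\|cZs\|_2\le
\mathrm{const}\,\|Z\|_{H^{1/2}}$.
\end{prop}

\paragraph{Proof.} The entry $Z_{jk}$ has the kernel
$(2\pi)^{-1}\hat Z_{jk}(E-E')$. Its contribution to
$\|sZc\|_2^2+\|cZs\|_2^2$ is
$(2\pi)^{-2}\int|\hat Z_{jk}(\epsilon)|^2\rho_{jk}(\epsilon)\,\dd\epsilon$,
where
\[
\rho_{jk}(\epsilon)=\int\Bigl(f_j(E+\epsilon)\bigl(1-f_k(E)\bigr)
+\bigl(1-f_j(E+\epsilon)\bigr)f_k(E)\Bigr)\dd E\,.
\]
Each $f_j$ differs from the step function $\Theta(-E)$ by an integrable
function. Hence $\rho_{jk}(\epsilon)=|\epsilon|+O(1)$.\teop

\medskip
Thus case (b) of Theorem~\ref{main}(iv) applies to $U-1\in H^{1/2}$, for all
temperatures and chemical potentials. The exponent $1/2$ is optimal. Indeed,
at zero temperature $\cJ=\cR$, so that an evolution with
$U-1\in L^2\setminus H^{1/2}$ is not implementable.

\subsection{Example 2}

Let $H(t)=H_0+V(t,x)$ for $0\le t\le t_0$, with $V$ a Hermitian $2\times2$
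matrix. Let $U(t)$ be the propagator in the interaction picture. In
\cite{ABGK} only $[N,U]\in\I2$ is obtained for this model, for smooth $V$,
and the determinant formula remains unproved there.

\begin{prop}
Let $V$ be bounded and measurable, with
$V_{12}\in L^2([0,t_0]\times\mathbb R)$ and
$V_{11},V_{22}\in L^1([0,t_0];H^{1/2}(\mathbb R))$. Then $U(t_0)-1\in\cJ$.
Hence (\ref{mainformula}) and (\ref{mean}) hold for all temperatures and
chemical potentials.
\end{prop}

\paragraph{Proof.} Let $V_I(t)=\ep{\iu tH_0}V(t)\ep{-\iu tH_0}$ and
$Z(t)=\int_0^tV_I(u)\,\dd u$. The diagonal entries of $Z(t)$ are
multiplications by $\int_0^tV_{jj}(u,x\pm u)\,\dd u$. These functions are
bounded in $H^{1/2}$, uniformly in $t$, and Proposition~\ref{ex1} applies. The
entry $Z_{12}(t)$ has the momentum space kernel
\[
\frac1{2\pi}\int_0^t\ep{\iu u(p+p')}\hat V_{12}(u,p-p')\,\dd u\,.
\]
By Plancherel's theorem in the variables $p\pm p'$, we get
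$\|Z_{12}(t)\|_2^2\le\|V_{12}\|_{L^2}^2/2$. Therefore
$K(t)=[Z(t)\oplus0,P]$ is bounded in $\I2$, uniformly in $t$. With
$\bU=U(t)\oplus1$ we have $\partial_t(\bU^*P\bU)=\iu\bU^*(\partial_tK)\bU$.
An integration by parts gives
\[
\bU^*P\bU-P=\iu\bU^*K\bU+\int_0^t\bU^*[V_I\oplus0,K]\bU\,\dd u\in\I2\,.
\]
By Lemma~\ref{algebra} this means $U(t)-1\in\cJ$.\teop

\subsection{Example 3}

Let $\hilb=\ell^2(\mathbb Z)$, $Ue_j=e_{j+1}$ and $Ne_j=\nu_je_j$. Let $Q$
project onto the sites $j\ge1$. Then $[Q,N]=0$, and $C$ is the projection
onto $e_0$, so the noise is finite. The projections $F_n$ onto $|j|\le n$
form a cutoff. All operators in (\ref{Dtilde}) are diagonal, and
\[
\det(F_n\tD(\lambda)F_n)=\ep{-\iu\lambda\nu_{n+1}}
(1-\nu_0+\nu_0\ep{\iu\lambda})\,.
\]
The regularization thus subtracts the mean charge which leaves through the
far end of the lead. Three choices of $\nu_j$ are instructive.

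\emph{Constant density $\nu$.} Here $[U,N]=0$, and $Csc$ and $\tD-1$ have
rank at most one. Yet for $0<\nu<1$ the Fredholm determinant of $\tD$ is not
$2\pi$-periodic. The integral cocycles give
$\chi(\lambda)=\ep{\iu\lambda k}(1-\nu+\nu\ep{\iu\lambda})$ with
$k\in\mathbb Z$. For $\nu=0$ and $\nu=1$ the state is pure, and
(\ref{mainformula}) gives $\chi=1$. This means $k=0$ and $k=-1$,
respectively. Hence no choice of an integer valued statistics is both
continuous in $N$ and consistent with the formula of \cite{ABGK}. At
$\nu=1/2$, no choice is particle-hole symmetric. The integer offset left open
in Theorem~\ref{main}(ii) is therefore a real ambiguity.

\emph{Slowly oscillating density.} Let $1/4\le\nu_j\le3/4$ and
$\sum_j(\nu_{j+1}-\nu_j)^2<\infty$, with no limit as $j\to+\infty$. Then
$U\in\cR$, but the finite determinants do not converge. The factor
$\ep{-\iu\lambda m_n}$ in Theorem~\ref{main}(iii) cannot be omitted.

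\emph{A step.} Let $\nu_j=1/2$ for $j\ge0$ and $\nu_j=0$ for $j<0$. The
states $\omega_N$ and $\omega_{N_U}$ are product states which differ only at
the site $-1$, where a pure state is replaced by the trace. So $\pi_{N_U}$ is
unitarily equivalent to $\pi_N\oplus\pi_N$. The commutant of $\pi_N$ is the
hyperfinite factor of type II$_1$. Since it is finite, $\pi_N\oplus\pi_N$ is
not equivalent to $\pi_N$. Thus $U$ has no implementer in $\pi_N$, although
$N-N_U$ has rank one.

\subsection{Example 4}

Let $\hilb=\bigoplus_{k\ge1}\mathbb C^2$. On the $k$-th summand let
\[
Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
N=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},
\]
and let $U^*$ be the rotation by $\phi_k=(-1)^k/k$. Then $U-1\in\I2$ and
$\sigma<\infty$, but $Q\notin\cR$. Approximate the system by finitely many
summands, with indices in sets $I_n$ increasing to $\mathbb N$. Then
\[
\sigma_n\to\sigma\,,\qquad\kappa_n=\frac14\sum_{k\in I_n}\sin2\phi_k\,.
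\]
The series converges, but not absolutely. By Theorem~\ref{limit}, the
centered distributions converge for $I_n=\{1,\ldots,n\}$, whereas
$\sup_kp_k^{(n)}\to0$ for a suitable other order of exhaustion. Without the
hypothesis $Q\in\cR$, the triple $(N,Q,U)$ does not determine a statistics.

\end{document}
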